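\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{tikz}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\muR{\mu_\R}
\newcommand\muG{\mu_\G}
\newcommand\muRp{\mu_{\R^+}}
\newcommand\eps{\varepsilon}
\newcommand\um{\overline u}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ground states for the $L^2$-critical NLSE\\ on metric graphs without a cycle covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

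\maketitle

\begin{abstract}
The classification of ground states for the $L^2$-critical NLS energy on noncompact metric graphs,
due to Adami, Serra and Tilli, leaves one case open: graphs with no tip, no cycle covering and at least
two half-lines, whose critical mass equals that of the real line. We prove that such graphs exist, that
some of them carry a ground state while others do not, and we characterize those that do. For every
topology we determine exactly which behaviours occur as the edge lengths vary. The main tool is a
criterion that rules out ground states through the torsional rigidity of finitely many subgraphs.
For graphs of signpost type it is also necessary, and gives the threshold length in closed form.
\end{abstract}

\noindent{\small Keywords: Ground states, metric graphs, critical mass, Gagliardo--Nirenberg
inequality, torsional rigidity.}

\section{Introduction}

This paper concerns the minimizers, or \emph{ground states}, of the critical NLS energy
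\begin{equation}\label{energy}
E(u,\G)=\frac12\int_\G|u'|^2\,dx-\frac16\int_\G|u|^6\,dx
\end{equation}
among the real functions $u\in H^1(\G)$ of prescribed mass $\|u\|_{L^2(\G)}^2=\mu$. Here $\G$ is a
connected metric graph with finitely many edges, some of which are half-lines. The problem is governed
by the \emph{critical mass} $\muG$, the largest number for which the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_{L^6(\G)}^6\le \frac{3}{\muG^2}\,\|u\|_{L^2(\G)}^4\|u'\|_{L^2(\G)}^2
\end{equation}
holds on $H^1(\G)$. One has $\muR=\pi\sqrt3/2$ and $\muRp=\muR/2$.

Adami, Serra and Tilli \cite{ast3} proved that $\muRp\le\muG\le\muR$, and that ground states can exist
only for $\mu\in[\muG,\muR]$. They solved the problem for (a) graphs with a tip, (b) graphs with a cycle
covering, and (c) graphs with one half-line and no tip. The remaining graphs form \emph{class} (d).
A graph in this class is of one of three types.
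\begin{itemize}
\item[I.] $\muG<\muR$. Then ground states exist exactly for $\mu\in[\muG,\muR]$
(\cite[Theorem 3.4]{ast3}).
\item[II.] $\muG=\muR$, and there is a ground state, necessarily of mass $\muR$.
\item[III.] $\muG=\muR$, and there is no ground state of any mass.
\end{itemize}
The examples in \cite{ast3} are of type I. Its authors expected that the hypothesis $\muG<\muR$ cannot
be removed from their theorem, and that in general the topology decides neither whether it holds nor,
when it fails, whether a ground state exists. They posed the case $\muG=\muR$ as an open problem.

We confirm these expectations and find the exact exceptions. Every graph of class (d) has a
\emph{bridge}, an edge that separates a compact subgraph (its \emph{head}) from all the half-lines.
By a \emph{generalized signpost} we mean a line to which one bridge is attached, with a head
containing no further bridge. Fix the underlying combinatorial graph and let the lengths vary.
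Then class (d) splits as follows (Fig.~\ref{fig}).
\begin{itemize}
\item[(d1)] There is a \emph{terminal loop}, that is, a self-loop at a vertex of degree three. Then every
choice of lengths is of type I.
\item[(d2)] The graph is a generalized signpost with no terminal loop. Then types I and III occur, and
type II does not.
\item[(d3)] For every other topology, all three types occur.
\end{itemize}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \s/\n in {0/d1,6/d2,12/d3}{
\begin{scope}[xshift=\s cm]
\draw (-1.9,0) node[left]{$\scriptstyle\infty$} -- (1.9,0) node[right]{$\scriptstyle\infty$};
\draw (0,0)--(0,1);
\fill (0,0) circle (2pt); \fill (0,1) circle (2pt);
\node at (-1.7,1.4) {\footnotesize(\n)};
\end{scope}}
\draw (0,1.45) circle (0.45);
\foreach \s in {6,12}{
\begin{scope}[xshift=\s cm]
\draw (0,1) .. controls (-1.6,1.1) and (-0.5,2.6) .. (0,1);
\draw (0,1) .. controls (1.6,1.1) and (0.5,2.6) .. (0,1);
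\end{scope}}
\draw (0,0)--(1.5,-0.7) node[right]{$\scriptstyle\infty$};
\draw (12,0)--(13.5,-0.7) node[right]{$\scriptstyle\infty$};
\end{tikzpicture}
\caption{\footnotesize one graph for each of the three cases.}
\label{fig}
\end{figure}

Case (d2) is solved explicitly for all lengths. For instance, if the head consists of $k$ self-loops of
length one and the bridge has length $\ell$, then
\begin{equation}\label{flower}
\G\text{ is of type III if }\ \ell\le\Big(\frac{4k^3-k}{3}\Big)^{1/3}-k,\quad\text{and of type I otherwise.}
\end{equation}
For $k=1$, the signpost of \cite{ast3}, the threshold is $0$. For $k=2$ it is $10^{1/3}-2>0$.

In case (d3) we have no closed formula for the transition, but we can say where type II lies. When
$\muG=\muR$, a ground state exists if and only if lengthening some bridge lowers the critical mass at a
linear rate. With three or more half-lines, the metrics of type II are precisely the boundary of those of
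type I.

Let us place these results among earlier ones. Pierotti, Soave and Verzini \cite{psv} showed that
$\muG>\muRp$ throughout class (d). They noted that nothing was known when $\muG=\muR$, and that
they had no example of type III. Dovetta \cite{dov} raised the analogous question for periodic graphs,
which we answer in Remark~\ref{periodic}. For subcritical powers, the obstruction given by a cycle
covering was found in \cite{ast1}, and thresholds in the length of a terminal edge in \cite{ast2}. That a
loop attached to a single edge favours ground states of large mass was shown, in the cubic case, by
Berkolaiko, Marzuola and Pelinovsky \cite{bmp}. In those problems the mass fixes a length scale. Here it
does not, and a short bridge has to be controlled at all scales at once.

Symmetric rearrangement cannot do this, since a function may cross a whole range of levels only once, on a
bridge. We weigh the loss at those levels against the gain at the higher ones. The quantity that records
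the balance is the modified torsional rigidity of Kohler-Jobin \cite{kj} (see also \cite{brasco}). Torsion on
metric graphs was studied by Mugnolo and Pl\"umer \cite{mp}, and the constant $1/12$ below is that of
their Saint-Venant inequality for doubly connected graphs. We do not use the Kohler-Jobin rearrangement
itself. In its place we deform a weighted problem on $\R^+$ into the problem on the line.

Section 2 sets up the notation and the reduction to $\R^+$. Section 3 contains the precise statements and
the constructions of test functions. The comparison argument is in Section 4, and the proofs are completed
in Section 5.

\section{Notation and preliminary results}

Vertices of degree two are suppressed, $|\cdot|$ denotes length, and $\K$ is the compact core of $\G$, the
union of its bounded edges. A \emph{circle} is a subgraph homeomorphic to $\mathcal S^1$. A bounded edge
$e$ is a \emph{bridge} if removing its interior leaves a compact component $\C_e$, the \emph{head} of $e$.
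The endpoint $r_e\in\C_e$ of $e$ is the \emph{root}. When there are at least two half-lines, the bridges are
the edges that lie on no cycle in the sense of \cite{ast3}. Thus:
\begin{center}
\emph{$\G$ is of class \emph{(d)} if it has no tip, at least two half-lines and at least one bridge.}
\end{center}
This is assumed from now on. Every head contains a \emph{minimal} head, one that contains no bridge, and a
minimal head is a union of circles.

For a fixed combinatorial graph, a \emph{metric} is the vector of the positive lengths of the bounded edges.
Linear changes of variable on the edges show that $\muG$ depends continuously on the metric. In particular,
type I is an open condition.

For a point $x$ of a bridge $e$ let $\D_x=\C_e\cup[r_e,x]$, and let $\D_e=\C_e\cup e$ be the largest of these
sets. The \emph{torsional rigidity} of $\D_x$ is
\[
T(\D_x)=\max\Big\{\int_{\D_x}(2w-|w'|^2)\ :\ w\in H^1(\D_x),\ w(x)=0\Big\}.
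\]
The maximizer solves $-w''=1$ with Kirchhoff conditions away from $x$, and
$T(\D_x)=\int w=\int|w'|^2$. On $\C_e$ it differs by a constant from the maximizer for $\C_e=\D_{r_e}$, and
its slope at $y\in(r_e,x)$ is $|\D_y|$. Hence $T(\D_x)=T(\C_e)+(|\D_x|^3-|\C_e|^3)/3$, that is,
\begin{equation}\label{Tx}
12\,T(\D_x)-|\D_x|^3=3|\D_x|^3-4|\C_e|^3+12\,T(\C_e).
\end{equation}

\begin{definition}
A \emph{necklace} is the rooted graph obtained from an interval $[-\xi_k,\xi_k]$ by identifying $\xi_j$ with
$-\xi_j$, for some $0<\xi_1<\dots<\xi_k$, with root $\pm\xi_k$. We say that $\G$ has a \emph{terminal necklace}
if some head $\C_e$ is a necklace with root $r_e$.
\end{definition}

This property does not depend on the lengths of the bridges. For $k=1$ it means a terminal loop, while for
$k\ge2$ it forces two edges of the head to have equal length.

\subsection*{Extremal pairs}

Let $f(t)=t^5-t$ and $Q(u)=\|u\|_{H^1}^2/\|u\|_{L^6}^2$, where $\|u\|_{H^1}^2=\int(|u'|^2+u^2)$. The minimum
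$S$ of $Q$ on $H^1(\R)$ is attained by the soliton $\phi(x)=M\,\mathrm{sech}^{1/2}(2x)$, with $M=3^{1/4}$.
It solves $-\phi''=f(\phi)$, and $\|\phi\|_{H^1}^2=\|\phi\|_{L^6}^6=S^{3/2}=\frac32\muR$.
We write $\lambda\G$ for $\G$ dilated by $\lambda>0$.

\begin{lemma}\label{pairs}
We have
\begin{equation}\label{infQ}
\inf_{\lambda>0}\ \inf_{u\in H^1(\lambda\G)\setminus\{0\}}Q(u)=\big(\tfrac32\muG\big)^{2/3}\le S,
\end{equation}
and the infimum is attained if and only if $\G$ is of type I or II. In that case it is attained by a pair
$(\lambda,u)$ such that $u>0$ solves $-u''=f(u)$ on $\lambda\G$ with Kirchhoff conditions, and
\begin{equation}\label{norms}
\|u'\|_{L^2}^2=\tfrac12\muG,\qquad \|u\|_{L^2}^2=\muG,\qquad\|u\|_{L^6}^6=\tfrac32\muG .
\end{equation}
\end{lemma}

\begin{proof}
For $v\in H^1(\G)\setminus\{0\}$ put $X=\int|v'|^2$, $Y=\int v^2$, $Z=\int v^6$. Then
$Q(v(\cdot/\lambda))=(\lambda^{-4/3}X+\lambda^{2/3}Y)Z^{-1/3}$ is least at $\lambda^2=2X/Y$, where it equals
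$(27XY^2/4Z)^{1/3}$. This gives \eqref{infQ}, and shows that the infimum is attained exactly when \eqref{GN}
has an extremal. Once normalized to mass $\muG$, the extremals of \eqref{GN} are the ground states of that
mass (\cite[Remark 3.5]{ast3}). These exist for type I by \cite[Theorem 3.4]{ast3}, and for type II by
definition. Given a minimizing pair, replace $u$ by the multiple of $|u|$ with
$\|u\|_{H^1}^2=\|u\|_{L^6}^6$. It solves the equation, and is positive by the Kirchhoff conditions and ODE
uniqueness. Optimality in $\lambda$ gives $\|u\|^2_{L^2}=2\|u'\|_{L^2}^2$, and \eqref{norms} follows.
\end{proof}

We call such a $(\lambda,u)$ an \emph{extremal pair} of $\G$. By \eqref{norms} and
$\|u\|_{L^\infty}^2\le2\|u\|_{L^2}\|u'\|_{L^2}$,
\begin{equation}\label{sup}
\tfrac32\le\|u\|_{L^\infty}^4\le2\muR^2.
\end{equation}

\subsection*{The profile of a function}

A positive $u\in H^1(\G)$ is \emph{admissible} if $\G$ can be cut at finitely many points, including the
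vertices, into open intervals on each of which $u$ is either constant, or $C^1$ with $u'\ne0$. Positive
solutions are admissible, since they are analytic on closed bounded edges and are translates of $\phi$ on the
half-lines.

Let $u$ be admissible and $\um=\max u$. A level $t\in(0,\um)$ is \emph{regular} if it is not the value at a cut
point. Let $m(t)=|\{u>t\}|$ and, for regular $t$,
\[
N(t)=\#u^{-1}(t),\qquad P(t)=\sum_{u(x)=t}|u'(x)|,\qquad R(t)=\sum_{u(x)=t}\frac1{|u'(x)|}=-m'(t).
\]
The \emph{profile} of $u$ is the function $a:\R^+\to[0,1]$ given by
\[
a(m(t))=\frac1{P(t)R(t)}\quad\text{for regular }t,\qquad a=0\quad\text{elsewhere}.
\]
The set $\{a=0\}$ consists of finitely many points and of finitely many intervals on which the decreasing
rearrangement $u^*\in H^1(\R^+)$ is constant. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
P(t)R(t)\ge N(t)^2,\qquad\text{with equality if }N(t)=1.
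\end{equation}
Under the substitution $s=m(t)$ we have $a\,|ds|=dt/P$ and $|(u^*)'|=1/R=aP$. The coarea formula therefore gives
\begin{equation}\label{dirichlet}
\int_\G|u'|^2\,dx=\int_0^{\um}P\,dt=\int_{\{a>0\}}\frac{|(u^*)'|^2}{a}\,ds,
\end{equation}
and the same holds for any range of levels.

A regular level is \emph{simple} if $N(t)=1$, and its preimage is then a \emph{neck} of $u$. Let $\Sigma$ be the
image under $m$ of the set of simple levels. It is a finite union of open intervals, and
\begin{equation}\label{asigma}
a=1\ \text{ on }\Sigma,\qquad a\le\tfrac14\ \text{ outside }\Sigma .
\end{equation}
If $u$ has no neck, \eqref{dirichlet} gives $Q(u)\ge Q(u^*(2|\cdot|))\ge S$. Hence \emph{the extremal pairs of a
graph of type I have necks}.

\begin{lemma}\label{neck}
Let $x$ be a neck of $u$, at level $t$. Then $x$ lies on a bridge, $\{u\ge t\}=\D_x$, and
\begin{equation}\label{modT}
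\int_0^{|\D_x|}s^2a(s)\,ds\le T(\D_x).
\end{equation}
\end{lemma}

\begin{proof}
The point $x$ is interior to an edge, and the components of $\G\setminus\{x\}$ are $\{u>t\}$ and $\{u<t\}$. The
first is bounded. As $\G$ has at least two half-lines, the edge is bounded, and so it is a bridge. The function
$w(y)=\int_t^{u(y)}(m/P)\,d\tau$ is Lipschitz on $\D_x$ and vanishes at $x$. Both $\int w$ and $\int|w'|^2$ equal
$\int_t^{\um}(m^2/P)\,d\tau$, which is the left side of \eqref{modT}.
\end{proof}

Since $m(t)=|\D_x|$, we see that $\Sigma\subset(0,|\K|)$ and that
\begin{equation}\label{sizeSigma}
|\Sigma|\le\text{total length of the bridges that contain a neck.}
\end{equation}
If $u$ has necks, we set
\[
s_1=\inf\Sigma,\qquad \delta(u)=\int_0^{s_1}(1-4a)\,ds\ \ge0,
\]
and call $\delta(u)$ the \emph{deficit} of $u$. As the simple levels increase to their supremum, the necks converge
to a point $x_1$ of a bridge, with $\{u\ge u(x_1)\}=\D_{x_1}$ and $|\D_{x_1}|=s_1$. A dilation by $\lambda$ turns
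$a(s)$ into $a(s/\lambda)$, so it multiplies $\delta(u)$ and $|\Sigma|$ by $\lambda$.

\section{Statement of the main results}

The first theorem reduces nonexistence to finitely many linear problems.

\begin{theorem}[torsion criterion]\label{torsion}
Let $\G$ be of class \emph{(d)}. If
\begin{equation}\label{SV}
T(\D_e)\le\frac{|\D_e|^3}{12}\qquad\text{for every bridge }e,
\end{equation}
then $\muG=\muR$ and there is no ground state of any mass.
\end{theorem}

By \eqref{Tx}, condition \eqref{SV} reads $|e|\le\ell(\C_e)$, where
\[
\ell(\C)=\Big(\frac43|\C|^3-4\,T(\C)\Big)^{1/3}-|\C| .
\]
It is optimal for every generalized signpost, that is, whenever $\G$ has exactly two half-lines and one bridge
$e$, with $\K=\D_e$.

\begin{theorem}[generalized signposts]\label{signpost}
A generalized signpost with bridge $e$ is of type III if $|e|\le\ell(\C_e)$, and of type I if $|e|>\ell(\C_e)$.
\end{theorem}

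A head made of $k$ unit self-loops has $|\C|=k$ and $T(\C)=k/12$, which gives \eqref{flower}. Next we keep the
rest of an arbitrary graph fixed and shorten its bridges.

\begin{theorem}[short bridges]\label{short}
Fix a combinatorial graph of class \emph{(d)} and the lengths of the bounded edges that are not bridges.
\begin{itemize}
\item[(i)] If there is a terminal necklace, $\G$ is of type I for all lengths of the bridges.
\item[(ii)] Otherwise, $\G$ is of type III whenever the total length of the bridges is small enough.
\end{itemize}
\end{theorem}

We now separate type II from type III. Let $\G^{e,\eps}$ be $\G$ with the edge $e$ lengthened by $\eps$.

\begin{theorem}[ground states when $\muG=\muR$]\label{boundary}
Let $\G$ be of class \emph{(d)}, with $\muG=\muR$. A ground state exists if and only if there are a bridge $e$ and
$c>0$ such that
\begin{equation}\label{rate}
\mu_{\G^{e,\eps}}\le\muR-c\,\eps\qquad\text{for all small }\eps>0 .
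\end{equation}
On each combinatorial graph, the metrics of type II form a Lebesgue null subset of the boundary of the set of
metrics of type I. If there are at least three half-lines, they form the whole boundary.
\end{theorem}

The next statement is the classification announced in the Introduction.

\begin{theorem}[topological classification]\label{classification}
Fix a combinatorial graph of class \emph{(d)}. The types realized by its metrics are:
\begin{itemize}
\item[\emph{(d1)}] I only, if it has a terminal loop;
\item[\emph{(d2)}] I and III, if it is a generalized signpost with no terminal loop;
\item[\emph{(d3)}] I, II and III in all other cases.
\end{itemize}
\end{theorem}

\begin{corollary}[graphs with one bridge]\label{onebridge}
Let $\G_\ell$ be of class \emph{(d)} with exactly one bridge, of length $\ell$, the other lengths being fixed. There
is $\ell^*\in[0,\infty)$ such that $\G_\ell$ is of type III for $\ell<\ell^*$ and of type I for $\ell>\ell^*$. On
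$(\ell^*,\infty)$ the critical mass decreases strictly, with limit $\muRp$. Moreover $\ell^*=0$ if and only if the head
is a necklace. If $\ell^*>0$ and there are at least three half-lines, $\G_{\ell^*}$ is of type II.
\end{corollary}

\begin{remark}\label{periodic}
Attach to every integer point of $\R$ a bridge of length $10^{1/3}-2$ carrying two unit self-loops. This periodic
graph has no tip, and removing a bridge leaves a compact component. A compactly supported function on it can be
regarded as a function on a line with finitely many such branches, to which Theorem~\ref{torsion} applies. By density,
the periodic graph has critical mass $\muR$. So the hypothesis $\muG<\muR$ of \cite[Theorem 1.3]{dov} does not follow
from the other ones, a point left open there.
\end{remark}

All the assertions of type I above come from three test functions, which we give now.

\begin{lemma}\label{tests}
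The graph $\G$ is of type I in each of the following cases:
\begin{itemize}
\item[(i)] it has a terminal necklace;
\item[(ii)] it is a generalized signpost and \eqref{SV} fails;
\item[(iii)] for some bridge, $|\C_e|/|e|$ is smaller than a universal constant.
\end{itemize}
Moreover $\muG\to\muRp$ as $|\C_e|/|e|\to0$.
\end{lemma}

\begin{proof}
In (i) and (ii) we find $u$ on some $\lambda\G$ with $Q(u)<S$. Put $Z=S^{3/2}$.

(i) Let $\lambda$ be large, let the necklace $\lambda\C_e$ come from $[-\xi,\xi]$, and put $\eps=\phi(\xi)$. Define
$u=\phi$ on the necklace, which is possible because $\phi$ is even. Let $u$ decrease linearly from $\eps$ to $0$ on the
first unit of length of the bridge, and vanish elsewhere. This piece contributes $\frac43\eps^2$ to $\|u\|_{H^1}^2$.
The two discarded tails of $\phi$ contributed $2\eps^2+o(\eps^2)$, since $|\phi'|/\phi\to1$ at infinity. So
$\|u\|_{H^1}^2=Z-\frac23\eps^2+o(\eps^2)$ and $\|u\|_{L^6}^6=Z+O(\eps^6)$, whence $Q(u)<S$.

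(ii) Let $L=|\D_e|$, let $w$ be the maximizer for $T=T(\D_e)$, and put $c=f(M)>0$. For small $\lambda$ define
\[
u(x)=\phi(x+\lambda L/2)\ \text{ on both half-lines},\qquad
u(x)=\phi(\lambda L/2)+c\lambda^2w(x/\lambda)\ \text{ on }\lambda\D_e .
\]
For $|x|\le\lambda L/2$ we have $\phi'(x)=-cx+O(\lambda^3)$ and
$\phi(x)=\phi(\lambda L/2)+c\lambda^2w_0(x/\lambda)+O(\lambda^4)$. Here $w_0(y)=L^2/8-y^2/2$ satisfies
$\int w_0=\int|w_0'|^2=L^3/12$ on $[-L/2,L/2]$. Setting $\eps=c\lambda^3(T-L^3/12)>0$, we obtain
\[
\|u\|_{H^1}^2=Z+(c+2M)\eps+o(\eps),\qquad\|u\|_{L^6}^6=Z+6M^5\eps+o(\eps).
\]
Since $c+2M-2M^5=-c$, this gives $Q(u)=S(1-c\eps/Z)+o(\eps)<S$.

(iii) Take $v\in H^1(\R^+)$, supported in $[0,1]$ and almost extremal for \eqref{GN} on $\R^+$. Define $u=v(0)$ on
$\C_e$, $u=v(\mathrm{dist}(\cdot,r_e)/|e|)$ on $e$, and $u=0$ elsewhere. With $\theta=|\C_e|/|e|$,
\[
\frac3{\muG^2}\ge\frac{\int v^6+\theta v(0)^6}{\big(\int v^2+\theta v(0)^2\big)^2\int|v'|^2}.
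\]
Letting $\theta\to0$ proves (iii) and the last assertion.
\end{proof}

\section{A general comparison argument}

The following proposition lists what a function must satisfy in order to compete with the soliton. The exponent
plays no role in it. In this section only, we therefore allow any $p>2$, with $f(t)=t^{p-1}-t$,
$Q(u)=\|u\|_{H^1}^2/\|u\|_{L^p}^2$ and $S=\min_{H^1(\R)}Q$.

\begin{proposition}\label{main}
Let $u$ be admissible on a graph of class \emph{(d)}. Assume that $Q(u)\le S$, and that the profile of $u$ is not a.e.\
equal to $1/4$. Then $u$ has necks, and:
\begin{itemize}
\item[(i)] $12\,T(\D_x)>|\D_x|^3$ for some neck $x$;
\item[(ii)] $\delta(u)^3<9\,|\K|^2\,|\Sigma|$;
\item[(iii)] $\delta(u)\le C_p$, a constant that depends only on $p$.
\end{itemize}
\end{proposition}

We need two lemmas on weighted problems. For a measurable $b:\R^+\to(0,1]$ with $\inf b>0$, let
\[
Q_b(v)=\frac1{\|v\|_{L^p}^2}\int_0^\infty\Big(\frac{|v'|^2}b+v^2\Big)\,ds,
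\]
and let $J(b)$ be the infimum of $Q_b$ over the nonincreasing $v\in H^1(\R^+)\setminus\{0\}$. Since
$Q_{1/4}(v)=Q(v(2|\cdot|))$, we have $J(1/4)=S$.

\begin{lemma}\label{weighted}
The infimum $J(b)$ is attained by a function $v$ with $\int(|v'|^2/b+v^2)=\int v^p=J(b)^{p/(p-2)}$. Its \emph{flux}
$\Phi(s)=\int_0^sf(v)$ satisfies $-v'=b\,\Phi$ a.e., and
\[
\Phi(s)>0,\qquad\big(\Phi(s)/s\big)'<0\qquad\text{for all }s>0 .
\]
\end{lemma}

\begin{proof}
Nonincreasing functions satisfy $v(s)^2\le\|v\|_{L^2}^2/s$, so sequences of them that are bounded in $H^1$ are
precompact in $L^p$. Hence a minimizer exists, and we normalize it as stated.

Perturb $v$ by $\eps\int_s^\infty k$, where $0<\eps<1$ and $k\in L^2$ has bounded support. Monotonicity is preserved if
$k\ge0$, and also if $k=v'\chi_{(0,n)}$. For these $k$ the first variation gives $\int(-v'/b-\Phi)k\ge0$. Thus
$-v'/b\ge\Phi$ a.e., with equality where $v'\ne0$. In other words, $-v'=b\,\Phi^+$.

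Since $\int v^p>\int v^2$, we have $v(0)>1$, and $\Phi>0$ for small $s>0$. Suppose that $\Phi$ has a first positive zero
$\sigma$. Then $v(\sigma)<1$, so on $[\sigma,\infty)$ we have $\Phi\le0$ and $v$ is constant, hence zero. But $(v,\Phi)$
solves $v'=-b\Phi^+$, $\Phi'=f(v)$ and vanishes at $\sigma$. Gronwall's lemma gives $v\equiv0$, which is absurd. So
$\Phi>0$ and $v$ is strictly decreasing.

It remains to check that $sf(v(s))<\Phi(s)$. If $v(s)\le1$ the left side is nonpositive. If $v(s)>1$, then $f(v)$ is
strictly decreasing on $[0,s]$.
\end{proof}

\begin{lemma}[deformation of the profile]\label{deformation}
Let $u$ be admissible, with profile $a$ and $Q(u)\le S$. Put $b_\tau=(1-\tau)/4+\tau a$. For some $\tau\in(0,1)$, the
minimizer $v$ of Lemma~\ref{weighted} for $b_\tau$ and its flux satisfy
\begin{equation}\label{balance}
\int_0^\infty(4a-1)\,\Phi^2\,ds\ge0,\qquad\|v\|_{L^2}^2\le(2S)^{p/(p-2)}.
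\end{equation}
\end{lemma}

\begin{proof}
The function $j(\tau)=J(b_\tau)$ is continuous on $[0,1)$, and $j(0)=S$. Testing with $u^*$, and using
$b_\tau\ge\tau a$ and \eqref{dirichlet}, we find
\begin{equation}\label{jtau}
j(\tau)\le Q(u)/\tau\le S/\tau .
\end{equation}
For $\tau\le1/2$ we have $b_\tau\ge1/8$. Hence $j\le2S$ on all of $[0,1)$, and the second inequality in
\eqref{balance} holds for every $\tau$.

Suppose that the first one fails for every $\tau\in(0,1)$. Keeping fixed the minimizer $v$ for $b_\tau$, we compute
\[
\frac{d}{d\theta}Q_{b_\theta}(v)\Big|_{\theta=\tau}=-\frac1{4\|v\|_{L^p}^2}\int_0^\infty(4a-1)\Phi^2\,ds>0 .
\]
So $j(\theta)<j(\tau)$ for $\theta$ slightly smaller than $\tau$. On a compact subinterval of $[0,1)$, the minimum of $j$ can
then be attained only at the left endpoint. Thus $j$ is strictly increasing and $\lim_{\tau\to1}j(\tau)>S$, contrary to
\eqref{jtau}.
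\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Take $\tau$, $v$ and $\Phi$ from Lemma~\ref{deformation}, and put
\[
A(\sigma)=\int_0^\sigma s^2\big(a-\tfrac14\big)\,ds,\qquad \Psi(s)=\big(\Phi(s)/s\big)^2 .
\]
By Lemma~\ref{weighted}, $\Psi$ is bounded and $\Psi'<0$. An integration by parts gives
\[
\int_0^\sigma\big(a-\tfrac14\big)\Phi^2\,ds=A(\sigma)\Psi(\sigma)+\int_0^\sigma A\,|\Psi'|\,ds .
\]
By assumption $A\not\equiv0$. If $A\le0$ everywhere, letting $\sigma\to\infty$ would contradict \eqref{balance}. So $A$ is
positive somewhere. Since $A(0)=0$ and $A'\le0$ outside $\Sigma$, there is $\sigma\in\Sigma$ with $A(\sigma)>0$.
In particular $u$ has necks, and (i) follows from Lemma~\ref{neck}.

Write $\delta=\delta(u)$. On $(0,s_1)$ the function $1-4a$ takes values in $[0,1]$ and has integral $\delta$. Therefore
$-4A(s_1)\ge\int_0^\delta s^2\,ds$, and
\[
0<A(\sigma)\le-\frac{\delta^3}{12}+\frac34|\K|^2|\Sigma| .
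\]
This is (ii).

For (iii), the bound on $\|v\|_{L^2}$ gives $s_0$, depending only on $p$, such that $v^{p-2}\le1/2$ on $[s_0,\infty)$.
There $\Phi'\le-v/2$. We may assume $\delta>s_0+2$, so that $s_1>s_0+2$. For $s\in[s_0,s_1-2]$ we then have
$\Phi(s)\ge\Phi(s_1)+v(s_1)$, and so $\Phi(s)^2\ge4\Phi(s_1)v(s_1)$. Hence
\[
\int_0^{s_1}(1-4a)\Phi^2\,ds\ge4(\delta-s_0-2)\,\Phi(s_1)v(s_1).
\]
On the other hand, by \eqref{balance}, \eqref{asigma} and the fact that $b_\tau\ge1/4$ on $\Sigma$,
\[
\int_0^{s_1}(1-4a)\Phi^2\,ds\le3\int_\Sigma\Phi^2\,ds\le12\int_{s_1}^\infty(-v')\,\Phi\,ds\le12\,\Phi(s_1)v(s_1).
\]
Thus $\delta\le s_0+5$.
\end{proof}

Parts (ii) and (iii) bound the deficit from above. We now show that terminal necklaces are the only obstruction to a
bound from below.

\begin{proposition}\label{rigidity}
Let $\G$ be of class \emph{(d)}, with no terminal necklace.
\begin{itemize}
\item[(i)] No admissible function on $\G$ has profile a.e.\ equal to $1/4$.
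\item[(ii)] For every $L>0$ there is $\eta>0$ with the following property. Let $\G'$ have the same combinatorial graph as
$\G$, bridges of length at most $L$, and all other lengths within $\eta$ of those of $\G$. Then $\delta(u)\ge\eta$ for every
admissible $u$ on $\G'$ that has necks.
\end{itemize}
\end{proposition}

\begin{lemma}\label{geometric}
Let $\D$ be a connected metric graph and $\rho:\D\to\R$ a $1$-Lipschitz function with
\begin{equation}\label{density}
|\{\rho\in I\}|\le2|I|\qquad\text{for every interval }I.
\end{equation}
Let $\C\subset\D$ be a compact connected union of circles, and $r\in\C$. If either $r\in\overline{\D\setminus\C}$ or
$\rho(r)=\max_\C\rho$, then $\C$ is a necklace with root $r$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\C$ be a circle and $\rho(\Gamma)=[\alpha,\beta]$. The two arcs that join a minimum point and a maximum
point of $\rho|_\Gamma$ have length at least $\beta-\alpha$ each. By \eqref{density} both have exactly this length, and $\rho$
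maps each of them isometrically onto $[\alpha,\beta]$. Moreover the open set $\{\alpha<\rho<\beta\}\setminus\Gamma$ has measure
zero, and so is empty.

Suppose that the ranges of two circles meet in a nondegenerate interval $I$. The preimage of the interior of $I$ consists
of two open arcs, contained in both circles. Each endpoint of $I$ is an extreme value of $\rho$ on one of the circles, so
the two arcs meet at both ends, and the circles coincide.

The ranges of the circles of $\C$ therefore tile the interval $\rho(\C)$. As $\C$ is connected, the maximum point of each
circle is the minimum point of the next one. So $\C$ is a necklace, with root at either of the two extreme points of
$\rho|_\C$. Finally $|\C|=2|\rho(\C)|$, so by \eqref{density} no point of the open set $\D\setminus\C$ is mapped into the
interior of $\rho(\C)$. Under either assumption, $r$ is then an extreme point of $\rho|_\C$.
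\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigidity}]
\emph{Step 1.} For an admissible $u$ define
\[
\rho(x)=\int_{u(x)}^{\um}\frac{2\,dt}{P(t)}=2\int_0^{m(u(x))}a\,ds .
\]
This function is $2$-Lipschitz, because $|u'|\le P(u)$. Let $t>0$ be such that no level above $t$ is simple, and put
$\sigma=|\{u\ge t\}|$. By the coarea formula, and since $N\ge2$ above $t$,
\[
\int_{\{u\ge t\}}|\rho'|^2\,dx=4\int_0^\sigma a\,ds,\qquad
\int_{\{u\ge t\}}|\rho'|\,dx=\int_t^{\um}\frac{2N}P\,d\tau\ge4\int_0^\sigma a\,ds .
\]
Consequently
\begin{equation}\label{eikonal}
\int_{\{u\ge t\}}(|\rho'|-1)^2\,dx\le\int_0^\sigma(1-4a)\,ds .
\end{equation}
Furthermore, $\rho$ on $\{u\ge t\}$ is equimeasurable with $s\mapsto2\int_0^sa$ on $(0,\sigma)$, and
\begin{equation}\label{distribution}
\Big|\,2\int_0^sa-\frac s2\,\Big|\le\frac12\int_0^\sigma(1-4a)\qquad(0<s<\sigma).
\end{equation}

\emph{Step 2.} If $a=1/4$ a.e., there is no simple level, and Step 1 applies to every $t>0$. Then $\rho$ is $1$-Lipschitz on
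$\G$ and satisfies \eqref{density}. By Lemma~\ref{geometric} any minimal head is a terminal necklace. This proves (i).

\emph{Step 3.} If (ii) fails, there are graphs $\G_n$ and functions $u_n$ with $\delta(u_n)\to0$, where the bridges of $\G_n$
have length at most $L$ and the other lengths tend to those of $\G$. Let $x_n$ be the point $x_1$ of Section 2 for $u_n$.
Along a subsequence, all the $x_n$ lie on the same bridge $e$, and the lengths of the edges of $\D_{x_n}$, including
$[r_e,x_n]$, converge. Let $\D$ be the graph with the limit lengths, where edges of length zero are contracted, and let
$x\in\D$ correspond to $x_n$.

Parametrize all edges linearly. The functions $\rho_n$ of Step 1 are $2$-Lipschitz on $\D_{x_n}$, with minimum $0$ and with
maximum at $x_n$. Along a subsequence they converge uniformly to a function $\rho$ on $\D$, with maximum at $x$. By
\eqref{eikonal} with $\sigma=s_1$, we have $|\rho_n(y)-\rho_n(z)|\le d+(d\,\delta(u_n))^{1/2}$ for points at distance $d$. So $\rho$ is
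$1$-Lipschitz. By \eqref{distribution}, $\int_\D\zeta(\rho)\,dx=\int_0^{|\D|}\zeta(s/2)\,ds$ for every continuous $\zeta$, so
\eqref{density} holds.

Let $\C\subset\C_e$ be a minimal head of $\G$, with root $r$. None of its edges is contracted, and it appears in $\D$ with the
lengths it has in $\G$. If $\D\ne\C$, then $r\in\overline{\D\setminus\C}$. If $\D=\C$, then $r=x$. In both cases
Lemma~\ref{geometric} shows that $\C$ is a terminal necklace, a contradiction.
\end{proof}

\section{Proof of the main results}

We return to $p=6$ and begin with nonexistence. By Lemma~\ref{pairs}, to prove that $\G$ is of type III it is enough to show that
\begin{equation}\label{strict}
Q(u)>S\qquad\text{for every }\lambda>0\text{ and every admissible }u\text{ on }\lambda\G .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{torsion} and \ref{signpost}]
On a necklace $\C$, the test function $(\xi_k^2-x^2)/2$ gives $12\,T(\C)\ge|\C|^3$. So \eqref{SV} and \eqref{Tx} exclude terminal
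necklaces. They also give $12\,T(\D_x)\le|\D_x|^3$ at every point $x$ of every bridge. Both properties are invariant under
dilations. Propositions~\ref{rigidity}(i) and \ref{main}(i) now yield \eqref{strict}, which proves Theorem~\ref{torsion}.
Together with Lemma~\ref{tests}(ii), this proves Theorem~\ref{signpost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
Part (i) is Lemma~\ref{tests}(i). For (ii), let the bridges have length at most $L=1$, and take $\eta$ from
Proposition~\ref{rigidity}. Suppose that $u$ is admissible on $\lambda\G$, with $Q(u)\le S$. By Propositions~\ref{rigidity} and
\ref{main}, $u$ has necks and $(\lambda\eta)^3\le\delta(u)^3<9\lambda^2|\K|^2|\Sigma|$, that is,
\begin{equation}\label{necklength}
\frac{|\Sigma|}\lambda>\frac{\eta^3}{9|\K|^2}.
\end{equation}
By \eqref{sizeSigma}, this is impossible when the bridges of $\G$ are short enough.
\end{proof}

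\begin{remark}
These two proofs give \eqref{strict} for every $p>2$. It follows that the graphs of Theorems~\ref{torsion} and \ref{short}(ii) have
no ground state of any mass for any subcritical power $2<p<6$ either. Indeed, such a ground state $u$ would be admissible, up to
sign. Optimizing \eqref{strict} in $\lambda$, we see that the rescaled soliton with the same mass and kinetic energy as $u$ has a larger
$L^p$ norm. A compactly supported approximation of it, placed on a half-line, would have less energy than $u$.
\end{remark}

The study of type II requires three more lemmas. The first shows that extremal pairs can lose compactness only through
$\lambda\to0$, and the second gives two situations where this does not happen.

\begin{lemma}\label{compact}
Let $\G_n\to\G$ be metrics on the same combinatorial graph, with $\G_n$ of type I and $\muG=\muR$. If $\G_n$ has extremal pairs
$(\lambda_n,u_n)$ with $\inf\lambda_n>0$, then $\G$ is of type II.
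\end{lemma}

\begin{proof}
By Lemma~\ref{tests}(i), $\G$ has no terminal necklace. Each $u_n$ has necks, so Propositions~\ref{rigidity}(ii) and \ref{main}(iii)
give $\lambda_n\eta\le\delta(u_n)\le C_6$ for large $n$. Along a subsequence, $\lambda_n\to\lambda\in(0,\infty)$.

Transfer $u_n$ to $\lambda\G$ by linear changes of variable on the bounded edges, whose factors tend to $1$. By \eqref{norms}, a subsequence
converges weakly in $H^1(\lambda\G)$ and locally uniformly, and the limit $u$ is a weak solution of $-u''=f(u)$. By Lemma~\ref{neck}, $u_n$
attains its maximum in the compact core, so $u\not\equiv0$ by \eqref{sup}. Since $\|u\|_{H^1}^2=\|u\|_{L^6}^6$,
\[
Q(u)=\|u\|_{L^6}^4\le\lim_n\big(\tfrac32\mu_{\G_n}\big)^{2/3}=S .
\]
Thus the infimum in \eqref{infQ} is attained.
\end{proof}

\begin{lemma}\label{novanishing}
There is a universal $c_0>0$ such that an extremal pair $(\lambda,u)$ of $\G$ satisfies $\lambda|\K|\ge c_0$ in each of the following cases.
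\begin{itemize}
\item[(i)] $\G$ has at least three half-lines, and $u$ attains its maximum in $\lambda\K$.
\item[(ii)] $\G$ has two half-lines, $g$ is an edge on a circle, the core $\K_0$ that remains after removing the interior of $g$ satisfies
$|g|>52|\K_0|$, and $u$ attains its maximum in $\lambda\K_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\G$ by $\lambda\G$, we may take $\lambda=1$. We assume that $|\K|$ is small and reach a contradiction. By \eqref{norms}, the
oscillation of $u$ on $\K$ is at most $\omega=(\muR|\K|)^{1/2}$.

(i) Let $w=\min\{u,\min_\K u\}$. Every regular level of $w$ has at least three preimages, so
$\|(w^*)'\|_{L^2}^2\le\frac19\|u'\|_{L^2}^2$ by \eqref{CS} and \eqref{dirichlet}. Inequality \eqref{GN} on $\R^+$ gives
\[
\|w\|_{L^6}^6\le\frac{12}{\muR^2}\,\muG^2\,\frac{\muG}{18}\le\frac23\muG .
\]
But $\|u\|_{L^6}^6=\frac32\muG$ and $\|u-w\|_{L^6}^6\le\omega^4\muG$. This is impossible for small $\omega$.

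(ii) Put $c=f(\um)$, $h=\um-\min_{\K_0}u\le\omega$, $y=(h/c)^{1/2}$ and $\Omega=\{u\ge\um-h\}$. By \eqref{sup}, if $\omega$ is below a
universal constant then $0<c/2\le f\le c$ on $[\um-\omega,\um]$. In particular $u$ is concave on $g$. The endpoints of $g$ are in $\K_0$,
so $g\subset\Omega$.

Consider an interval of length $l$ contained in an edge and in $\Omega$. There $u''\le-c/2$, so the value at the midpoint exceeds the mean
of the values at the ends by at least $cl^2/16$. Hence $l\le4y$. This applies to $g$, and to the part of $\Omega$ on each half-line, which is an
interval because $u$ is a translate of $\phi$ there. Thus
\[
|g|\le4y,\qquad|\Omega|\le|\K_0|+12y .
\]
Integrating the equation over a superlevel set, we get
\begin{equation}\label{flux}
P(t)=\int_{\{u>t\}}f(u)\,dx\qquad\text{for regular }t .
\end{equation}
So $|u'|\le c|\Omega|$ a.e.\ on $\K_0$. As $\K_0$ is connected, $h\le c|\Omega||\K_0|$, and therefore
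$y^2\le|\K_0|(|\K_0|+12y)$. This gives $y\le13|\K_0|$ and $|g|\le52|\K_0|$, against the assumption.
\end{proof}

Let $V(t)=t^2/2-t^6/6$, so that $V'=-f$, $V>0$ on $(0,M)$ and $V<0$ beyond $M$. For a solution $u$, the quantity
$\frac12|u'|^2-V(u)$ is constant on each edge. Its sign determines the effect of stretching that edge.

\begin{lemma}[bridge stretching]\label{stretch}
If $\G$ is of type I or II, there are a bridge $e$ and $c>0$ such that $\mu_{\G^{e,\eps}}\le\muG-c\,\eps$ for all small $\eps>0$.
\end{lemma}

\begin{proof}
After a dilation, $\G$ has an extremal pair $(1,u)$. The function $u$ has necks. For type I this was noted in Section 2, and for type II it
follows from Lemma~\ref{tests}(i) and Propositions~\ref{rigidity}(i) and \ref{main}. Let $t_0$ be the infimum of the simple levels, which is
positive because there are at least two half-lines. The necks at levels slightly above $t_0$ lie on one bridge $e$. Let $H$ be the value of
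$\frac12|u'|^2-V(u)$ on $e$.

Stretch $e$, together with $u$, by the factor $1+\eps$. The derivative of $\log Q$ at $\eps=0$ is
\[
\frac1{\|u\|_{L^6}^6}\int_e\Big(-|u'|^2+u^2-\frac13u^6\Big)\,dx=-\frac{2|e|H}{\|u\|_{L^6}^6}.
\]
By \eqref{infQ}, it suffices to prove that $H>0$. We suppose that $H\le0$, and show that $\|u\|_{L^6}>\|\phi\|_{L^6}$. By \eqref{norms}, this
contradicts $\muG\le\muR$.

\medskip\noindent\emph{Step 1. Comparison of the fluxes.}
The only level set of $u$ that can have positive measure is $\{u=1\}$, where $f(u)=0$. So \eqref{flux} extends $P$ to an absolutely continuous
function on $(0,\infty)$, which vanishes for $t\ge\um$ and has $P'=RV'$ at regular levels. Low levels are attained only on the half-lines, so
$P(0^+)=0$. The corresponding function for $\phi$ is $P_0=\sqrt{8V}$, on $[0,M]$. On $(0,\um)$,
\[
(P^2-P_0^2)'=(P^2-8V)'=2(PR-4)V',\qquad(P^2-2V)'=2(PR-1)V',
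\]
where $P_0^2$ stands for $8V$. By \eqref{CS}, $PR\ge4$ below $t_0$, and $PR\ge1$ everywhere. Moreover
$P(t_0)^2=2V(t_0)+2H\le2V(t_0)$.

Since $V'>0$ on $(0,1)$, the first identity gives $P^2\ge8V$ up to $\min\{1,t_0\}$. Hence $t_0>1$. Since $V'<0$ beyond $1$, the second identity
gives $P^2\le2V$ on $[t_0,\um]$. Hence $\um\le M$ and $P<P_0$ on $[t_0,M)$. On $[1,t_0]$ the function $P^2-P_0^2$ is nonincreasing. So there is
$t_*\in[1,t_0)$ such that
\[
P(t_*)=P_0(t_*),\qquad P\le P_0\ \text{ and }\ P\not\equiv P_0\ \text{ on }[t_*,M].
\]

\noindent\emph{Step 2. The levels above $t_*$.}
The function $\kappa(t)=t^6/f(t)$ has derivative $t^4(t^4-5)/(t^4-1)^2$, which is negative on $(1,M]$. For $t\in(1,M)$ we have
$\int_{\{u>t\}}u^6=-\int_t^M\kappa P'$, and likewise for $\phi$. Therefore
\[
\int_{\{u>t\}}u^6-\int_{\{\phi>t\}}\phi^6=-\kappa(t)\big(P_0(t)-P(t)\big)+\int_t^M|\kappa'|\,(P_0-P).
\]
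The first term on the right tends to $0$ as $t\downarrow t_*$. This is clear if $t_*>1$. If $t_*=1$, it follows from
$|P(t)-P(1)|\le f(t)\,|\{1<u\le t\}|=o(f(t))$ and the same estimate for $P_0$. We conclude that
\begin{equation}\label{top}
\int_{\{u>t_*\}}u^6>\int_{\{\phi>t_*\}}\phi^6 .
\end{equation}

\noindent\emph{Step 3. The levels below $t_*$.}
Testing the two equations with $\min\{u,t_*\}$ and $(\phi-t_*)^+$ respectively, we get
\[
\int_{\{u\le t_*\}}(|u'|^2+u^2-u^6)=t_*P(t_*),\qquad
\int_{\{\phi>t_*\}}(|\phi'|^2+\phi^2-\phi^6)=-t_*P_0(t_*).
\]
Let $\xi>0$ satisfy $\phi(\xi)=t_*$. Define $z\in H^1(\R)$ by $z=\phi$ on $[-\xi,\xi]$, and $z(x)=u^*\big(m(t_*)+2(|x|-\xi)\big)$ elsewhere.
Outside $[-\xi,\xi]$, the function $z$ is equimeasurable with $u$ on $\{u\le t_*\}$. Its Dirichlet integral there is no larger, by
\eqref{dirichlet}, because no level below $t_*$ is simple. Adding the two identities gives $\|z\|_{H^1}^2\le\|z\|_{L^6}^6$. So
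$\|\phi\|_{L^6}^4=S\le Q(z)\le\|z\|_{L^6}^4$, which means that
\[
\int_{\{u\le t_*\}}u^6\ge\int_{\{\phi\le t_*\}}\phi^6 .
\]
Together with \eqref{top}, this is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
If $\G$ is of type II, \eqref{rate} holds by Lemma~\ref{stretch}. Conversely, assume \eqref{rate}, and let $(\lambda_\eps,u_\eps)$ be an extremal pair
of $\G^{e,\eps}$. By \eqref{infQ}, $Q(u_\eps)\le S-c'\eps$ with $c'>0$. Call $e_\eps$ the lengthened bridge in $\lambda_\eps\G^{e,\eps}$. Compressing it
linearly produces a function on $\lambda_\eps\G$, whose quotient is at least $S$. The compression changes each integral in $Q$ by at most
$C\eps I_\eps$, where
\[
I_\eps=\int_{e_\eps}\big(|u_\eps'|^2+u_\eps^2+u_\eps^6\big)\,dx .
\]
In view of \eqref{norms}, $I_\eps$ is bounded away from zero. Now $u_\eps$ is bounded by \eqref{sup}, and on the bridge
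$|u_\eps'(x)|=|\int_{\D_x}f(u_\eps)|\le C\lambda_\eps$. Thus $I_\eps\le C(\lambda_\eps+\lambda_\eps^3)$, and $\lambda_\eps$ is bounded away from zero.
By Lemma~\ref{compact}, $\G$ is of type II.

By \eqref{rate}, metrics of type II lie on the boundary of the open set of metrics of type I. For a bridge $e$ and an integer $k\ge1$, let $F_{e,k}$ be
the set of metrics with $\muG=\muR$ and $\mu_{\G^{e,\eps}}\le\muR-\eps/k$ for $0<\eps\le1/k$. This set is closed, and meets each line parallel to the
$e$-axis in a countable set. It is therefore null, and the sets $F_{e,k}$ cover type II.

Finally, suppose that there are at least three half-lines, and that $\G$ is on the boundary of type I. Then $\muG=\muR$, and $\G$ is a limit of metrics
of type I. Their extremal pairs have necks, so they attain their maximum in the core. Lemmas~\ref{novanishing}(i) and \ref{compact} show that $\G$ is
of type II.
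\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Case (d1) follows from Lemma~\ref{tests}(i). Assume that there is no terminal loop. Type I occurs by Lemma~\ref{tests}(iii). If the bounded edges that
are not bridges have pairwise distinct lengths, there is no terminal necklace, so type III occurs by Theorem~\ref{short}. For generalized signposts,
type II is excluded by Theorem~\ref{signpost}. With at least three half-lines, a segment joining a metric of type I to one of type III meets the boundary
of type I, so type II occurs by Theorem~\ref{boundary}.

It remains to produce type II when there are two half-lines and the graph is not a generalized signpost. Choose a bridge $e$ with minimal head.
Removing $e$ and $\C_e$ leaves a connected graph with two half-lines and no tip, which is not a line. It therefore contains a circle, and we pick an edge
$g$ of $\G$ on this circle. With $\K_0$ as in Lemma~\ref{novanishing}, we have $\D_e\subset\K_0$. We choose the lengths in the following order.
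\begin{enumerate}
\item Give pairwise distinct lengths, with sum $\Lambda$, to the bounded edges other than $g$ and the bridges. This fixes $\C_e$.
\item By Lemma~\ref{tests}(iii), choose $L>1$ such that $|e|=L$ forces type I.
\item Choose $|g|>52(\Lambda+L+1)$. There is then no terminal necklace. Let $\eta$ be given by Proposition~\ref{rigidity} for this $L$.
\item Choose $\eps\in(0,1)$ with $18\,\eps\,(\Lambda+L+1+|g|)^2\le\eta^3$. Give the bridges other than $e$, if there are any, total length $\eps$.
\end{enumerate}
For $t\in[\eps,L]$, let $\G_t$ be the resulting graph with $|e|=t$. By \eqref{necklength}, any extremal pair $(\lambda,u)$ of $\G_t$ has
$|\Sigma|>2\eps\lambda$. In view of \eqref{sizeSigma}, this has two consequences. First, $\G_\eps$ is of type III. Second, $u$ has a neck on $\lambda e$, so
it attains its maximum in $\lambda\K_0$. Lemma~\ref{novanishing}(ii) then bounds $\lambda$ from below, uniformly in $t$.

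Let $t^*$ be the infimum of the $t\in[\eps,L]$ for which $\G_t$ is of type I. This set is relatively open, contains $L$, and does not contain $\eps$. Hence
$\mu_{\G_{t^*}}=\muR$, and $\G_{t^*}$ is of type II by Lemma~\ref{compact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{onebridge}]
Write $\mu(\ell)=\mu_{\G_\ell}$. Let $\G_{\ell_0}$ be of type I or II, and let $\ell_1>\ell_0$. By Lemma~\ref{stretch}, the minimum of $\mu$ on $[\ell_0,\ell_1]$ is
smaller than $\mu(\ell_0)$. A minimum point is thus of type I, and by the same lemma it must be $\ell_1$. So $\mu(\ell_1)<\mu(\ell_0)$.

Let $\ell^*$ be the infimum of the lengths of type I or II. By Lemma~\ref{tests} it is finite, and $\mu(\ell)\to\muRp$ as $\ell\to\infty$. The threshold property and
the strict monotonicity follow from the previous paragraph. By Theorem~\ref{short}, $\ell^*=0$ exactly when the head is a necklace. If $\ell^*>0$, then
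$\G_{\ell^*}$ lies on the boundary of type I, and Theorem~\ref{boundary} gives the last assertion.
\end{proof}

\end{document}
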